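\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp stability for large forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Nikiforov's stability theorem for forbidden subgraphs of growing order.

Let $r\geq2$, let $c,\varepsilon>0$ be small, and let $G$ be a graph of large order $n$ with at least $(1-1/r-\varepsilon)n^{2}/2$ edges. We show that at least one of the following holds:

(a) $G$ contains $F=K_{r+1}(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,\lceil cn^{1-3c}\rceil)$;

(b) fewer than $\sqrt{\varepsilon+5e^{-1/c}}\,n^{2}$ edge changes turn $G$ into the Tur\'{a}n graph $T_{r}(n)$.

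More precisely, put $D=2\ex(n,F)-(1-1/r-\varepsilon)n^{2}$. The largest number of changes needed by an $F$-free $G$ is always of order $n\sqrt{D}$, and it equals $\kappa_{r}n\sqrt{D}+O((\varepsilon+e^{-1/c})n^{2})$ for an explicit $\kappa_{r}$. The factor $3$ in (a) can be lowered to any number above $r\ln\frac{r}{r-1}$, but not below this value.\medskip

\textbf{Keywords:} \textit{stability, Tur\'{a}n graph, edit distance, complete multipartite subgraph, Zarankiewicz problem}
\end{abstract}

This note determines the size of the error in the stability theorem when the forbidden graph grows with the host graph.

As usual, $K_{k}(s_{1},\ldots,s_{k})$ is the complete $k$-partite graph with classes of sizes $s_{1},\ldots,s_{k}$, and $T_{r}(n)$ is the $r$-partite Tur\'{a}n graph on $n$ vertices. For graphs $G$ and $G'$ of the same order, $\dist(G,G')$ is the least number of edges to be added and deleted to turn $G$ into a copy of $G'$. Erd\H{o}s \cite{Erd66,Erd68} and Simonovits \cite{Sim68} proved that if $F$ is a fixed $(r+1)$-chromatic graph, then $\dist(G,T_{r}(n))=o(n^{2})$ for every $F$-free graph $G$ with $n$ vertices and $(1-1/r-o(1))n^{2}/2$ edges. Nikiforov \cite{Nik09} allowed $F$ to grow:\medskip

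\emph{Suppose that $r\geq2$, $1/\ln n<c<r^{-3(r+14)(r+1)}$ and $0<\varepsilon<r^{-24}$. If a graph $G$ with $n$ vertices and $\lceil(1-1/r-\varepsilon)n^{2}/2\rceil$ edges has no $K_{r+1}(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,\lceil n^{1-\sqrt{c}}\rceil)$, then $\dist(G,T_{r}(n))<(\varepsilon^{1/3}+c^{1/(3r+3)})n^{2}$.}\medskip

Better bounds are known for fixed $F$. F\"{u}redi \cite{Fur15} obtained distance $(\sqrt{\varepsilon/r}+O(\varepsilon))n^{2}$ for fixed $\varepsilon$ and large $n$. Roberts and Scott \cite{RoSc18} found the order of the distance when $F$ has a critical edge. Under a minimum degree condition, Allen \cite{All10} bounded the distance from being $r$-partite by a bipartite Tur\'{a}n number. For classes of size $c\ln n$, one can combine the supersaturation theorem of \cite{BBC17} with the blow-up theorem of Fox, Wigderson and Zhou \cite{FWZ26}, but the error remains a power of $c$. The bounds of Chv\'{a}tal and Szemer\'{e}di \cite{ChSz81}, Bollob\'{a}s and Kohayakawa \cite{BoKo94} and Ishigami \cite{Ish02} for the Erd\H{o}s--Stone theorem suggest an exponentially small error. We prove that this is the case.

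\begin{theorem}
\label{th1}Let $r\geq2$, $2/\ln n\leq c\leq r^{-17r}$ and $0\leq\varepsilon\leq r^{-24}$. If $G$ has $n$ vertices and at least $(1-1/r-\varepsilon)n^{2}/2$ edges, then at least one of the following holds:

(a) $G$ contains $K_{r+1}(\lfloor c\ln n\rfloor,\ldots,\lfloor c\ln n\rfloor,\lceil cn^{1-3c}\rceil)$;

(b) $\dist(G,T_{r}(n))<\sqrt{\varepsilon+5e^{-1/c}}\,n^{2}$.
\end{theorem}

Theorem \ref{th1} is a special case of a more precise statement. Set
\[
\kappa_{r}=2\sqrt{\lfloor r^{2}/4\rfloor/r^{3}},
\]
so that $\kappa_{r}=r^{-1/2}$ for even $r$, and $\kappa_{r}$ is slightly below $r^{-1/2}$ for odd $r$.

\begin{theorem}
\label{th2}Let $r\geq2$, $0<\eta\leq1/4$, $\gamma=\eta^{2}r^{-15r}$, and $F=K_{r+1}(s_{1},\ldots,s_{r},t)$, where
\[
2\leq s_{1}\leq\cdots\leq s_{r}\leq\gamma\ln n,\qquad s_{r}\leq t\leq\left\lceil\gamma(1-1/r-\eta)^{s_{1}+\cdots+s_{r}}n\right\rceil.
\]
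Let $\varepsilon\geq0$, and put $C=17r^{4}/\eta$, $\nu=n^{-1/(5s_{1})}$,
\[
Z=\ex\big(n,K_{2}(\lfloor(1+\nu)s_{1}\rfloor,\lfloor(1+\nu)s_{2}\rfloor)\big),\qquad\delta=\varepsilon+3Z/n^{2}.
\]
If $G$ has $n$ vertices and at least $(1-1/r-\varepsilon)n^{2}/2$ edges, then at least one of the following holds:

(a) $G$ contains $F$;

(b) $G$ is within distance $C\delta n^{2}$ of a complete $r$-partite graph, and
\[
\dist(G,T_{r}(n))\leq(\kappa_{r}\sqrt{\delta}+C\delta)n^{2}.
\]
\end{theorem}

Let $\Delta$ be the maximum of $\dist(G,T_{r}(n))$ over the $F$-free graphs $G$ with $n$ vertices and at least $(1-1/r-\varepsilon)n^{2}/2$ edges. The next theorem determines the order of $\Delta$ in the whole range of Theorem \ref{th2}. Throughout, implied constants depend only on $r$ and $\eta$.

\begin{theorem}
\label{th3}In the setting of Theorem \ref{th2}, let $\varepsilon\leq1$ and
\[
D=2\ex(n,F)-(1-1/r-\varepsilon)n^{2},\qquad Z_{0}=\ex(n,K_{2}(s_{1},s_{2})).
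\]
Then $\varepsilon n^{2}+Z_{0}/(2r^{2})\leq D=O(\varepsilon n^{2}+Z)$, and
\[
\Delta=\kappa_{r}n\sqrt{D}+O(\delta n^{2}),\qquad\Delta=\Theta(n\sqrt{D}).
\]
\end{theorem}

Finally, the base $1-1/r$ in the bound on $t$ cannot be increased.

\begin{theorem}
\label{th4}Fix $r$ and $\eta$, let $n$ be large, and let $s_{1},\ldots,s_{r}$ be as in Theorem \ref{th2}. There is a graph $G$ with $n$ vertices and at least $(1-1/r)n^{2}/2$ edges that has no $K_{r+1}(s_{1},\ldots,s_{r},\lceil2(1-1/r)^{s_{1}+\cdots+s_{r}}n\rceil)$ and satisfies $\dist(G,T_{r}(n))>n^{2}/(5r)$.
\end{theorem}

\subsubsection*{Remarks}

\begin{itemize}
\item[-] Theorem \ref{th1}, applied with $\max\{c,2/\ln n\}$ in place of $c$, implies Nikiforov's theorem in its entire range.

\item[-] Put $\zeta=(s_{2}/n)^{1/s_{1}}$. We check below that
\begin{equation}
n^{-1/s_{2}}\zeta/12\leq Z_{0}/n^{2}\leq Z/n^{2}\leq\zeta\leq2n^{-1/s_{2}}.\label{zar}
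\end{equation}
In the setting of Theorem \ref{th1}, with $s=\lfloor c\ln n\rfloor$, this gives $\Delta=\Omega(\sqrt{\varepsilon+n^{-2/s}}\,n^{2})$. So both the power of $\varepsilon$ and the exponential dependence on $1/c$ are correct.

\item[-] If $s_{2}=\Theta(\ln n)$, then (\ref{zar}) gives $\Delta=\Theta(\sqrt{\varepsilon+\zeta}\,n^{2})$. If $s_{1}\leq\ln n/(5\ln\ln n)$, then $\nu s_{2}<1$, so $Z=Z_{0}$ and $\Delta=\Theta(n\sqrt{\varepsilon n^{2}+Z_{0}})$.

\item[-] Let $\varepsilon\rightarrow0$ and $s_{1}=o(\ln n)$. Then $\Delta=(\kappa_{r}+o(1))n\sqrt{D}$ if $\zeta^{2}=o(\varepsilon)$, or if $s_{2}/s_{1}$ is bounded away from $1$, or if $s_{1}\leq\ln n/(5\ln\ln n)$. Indeed, in each case (\ref{zar}) gives $\delta^{2}n^{2}=o(D)$.

\item[-] By Theorems \ref{th2} and \ref{th4}, for small fixed $c$ and large $n$, stability holds with a last class of size $n^{1-\lambda c}$ if $\lambda>r\ln\frac{r}{r-1}$, and it fails if $\lambda<r\ln\frac{r}{r-1}$.
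\end{itemize}

\bigskip

The proofs use two classical facts and six lemmas. Adding classes one at a time by the pigeonhole principle goes back to \cite{ErSt46,BoEr73}. Deleting vertices of small degree and unbalancing the Tur\'{a}n graph are standard; see, e.g., \cite{RoSc18}. Lemma \ref{resize} combines the familiar symmetrization method \cite{Sim68} with Pinsker's random concentrators \cite{Pin73}. We use the following notation:

- $e(G)$ is the number of edges of $G$;

- $K_{k}[m]$ is the complete $k$-partite graph with all classes of size $\lceil m\rceil$;

- $h(v,Q)$ is the proportion of the vertices of $Q$ not adjacent to $v$, where $v$ counts as not adjacent to itself.\bigskip

If the $N$ vertices of a graph are split into parts of sizes $N/r+x_{1},\ldots,N/r+x_{r}$, we call $x=(x_{1},\ldots,x_{r})$ the \emph{imbalance}, and write $\|x\|$ for its Euclidean norm. The edges inside parts and the nonadjacent pairs across parts are the \emph{irregular pairs}. If there are $A$ of the former and $B$ of the latter, then twice the number of edges equals
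\begin{equation}
(1-1/r)N^{2}-\|x\|^{2}+2(A-B).\label{id}
\end{equation}

\begin{fact}
[\cite{KST54}]\label{kst}If $2\leq a\leq b$, then $\ex(n,K_{2}(a,b))\leq\frac{1}{2}b^{1/a}n^{2-1/a}+\frac{1}{2}an$.\hfill$\square$
\end{fact}

\begin{fact}
[\cite{ERS66}]\label{ers}If $q$ is prime, then $\ex(q^{2}+q+1,K_{2}(2,2))\geq q(q+1)^{2}/2$.\hfill$\square$
\end{fact}

From now on we keep the notation of Theorem \ref{th2}, and set
\[
S=s_{1}+\cdots+s_{r},\qquad\mu=\frac{\eta}{32r^{4}}\leq\frac{1}{128r^{4}},\qquad L=\frac{64^{r}s_{r}}{\eta},\qquad M=\frac{4^{r-1}L}{\mu}.
\]
The hypotheses give $\ln n\geq2/\gamma\geq2^{35}$, and $r$ and $1/\mu$ are at most $\ln n$. We use without comment that such quantities are negligible against the fixed powers of $n$ below. Fact \ref{ers} and Bertrand's postulate give
\begin{equation}
Z\geq Z_{0}\geq n^{3/2}/20.\label{c4}
\end{equation}

\begin{proof}[Proof of (\ref{zar})]
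With $u=(\ln n)/s_{1}\geq1/\gamma$, we have $n^{\nu/s_{1}}=\exp(ue^{-u/5})<1.01$. So Fact \ref{kst} gives
\[
Z/n^{2}\leq\tfrac{1}{2}(2s_{2}/n)^{(1-\nu)/s_{1}}+s_{1}/n\leq0.72\zeta+s_{1}/n\leq\zeta.
\]
A random graph with edge probability $p=\zeta n^{-1/s_{2}}/e$ contains on average at most $n^{s_{1}}(en/s_{2})^{s_{2}}p^{s_{1}s_{2}}\leq e^{-2}$ copies of $K_{2}(s_{1},s_{2})$. It has at least $pn^{2}/4$ edges with probability above $1/2$, which gives the first inequality. Finally, $\zeta n^{1/s_{2}}$ is at most $(2s_{1})^{1/s_{1}}\leq2$ if $s_{2}\leq2s_{1}$, and at most $(s_{2}/\sqrt{n})^{1/s_{1}}\leq1$ otherwise.
\end{proof}

In Lemmas \ref{avg}--\ref{local}, $H$ is a graph of order $N$, where $\mu n\leq N\leq n$, with minimum degree at least $(1-1/r-\mu)N$. Thus every vertex has at most $(1/r+\mu)N$ nonneighbors. Since $16r^{4}(1024r)^{r}\leq r^{15r}$, we have
\begin{equation}
(4r)^{r}M\leq\tfrac{1}{2}\ln n\leq\ln N.\label{size}
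\end{equation}
This guarantees the size condition in every use of part (i) of the next lemma.

\begin{lemma}
\label{avg}Let $Q_{1},\ldots,Q_{k}$ be the classes of a complete $k$-partite subgraph of $H$, let $Q$ be their union, and let $Y\subset V(H)$.

(i) If $|Q|\leq\frac{1}{2}\ln N$ and $|Y|\geq\sqrt{N}$, then at least $\ln N$ vertices of $Y\setminus Q$ have the same neighbors in $Q$. Hence, if each $y\in Y$ has at least $q_{i}>0$ neighbors in $Q_{i}$ for all $i$, we can shrink each $Q_{i}$ to a size at least $q_{i}$ and add a new class from $Y$, of any size up to $\ln N$.

(ii) Let $k=r$ and $|Q_{i}|\geq s_{i}$ for all $i$. Suppose that each $y\in Y$ has at most $g_{i}(y)(|Q_{i}|-s_{i}+1)$ nonneighbors in $Q_{i}$, where $0\leq g_{i}(y)\leq1$ and $\prod_{i}(1-g_{i}(y))^{s_{i}}\geq\beta$. Then $H$ contains $K_{r+1}(s_{1},\ldots,s_{r},\lceil\beta|Y|\rceil)$.
\end{lemma}

\begin{proof}
Part (i) holds because $Q$ has at most $N^{0.35}$ subsets. For (ii), draw $s_{i}$ vertices from each $Q_{i}$ at random, without replacement. Given that the earlier draws were neighbors of $y$, a draw from $Q_{i}$ is a neighbor of $y$ with probability at least $1-g_{i}(y)$. So the expected number of common neighbors is at least $\beta|Y|$.
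\end{proof}

The next lemma is responsible for the optimal size of the last class.

\begin{lemma}
\label{boost}If $H$ contains $K_{r+1}[L]$, then $H$ contains $F$.
\end{lemma}

\begin{proof}
Take the largest $k$ with $r+1\leq k\leq3r$ such that $H$ contains $K_{k}[8^{r+1-k}L]$. Its classes $Q_{1},\ldots,Q_{k}$ have size at least $8s_{r}/\eta$. Put $p=1/r+2\mu$. The mean of $\sum_{i}h(y,Q_{i})$ over all vertices $y$ is at most $k(1/r+\mu)$, so this sum is at most $kp$ for at least $\mu N$ vertices. If $k<3r$, discard those with $h(y,Q_{i})\leq7/8$ for all $i$. By Lemma \ref{avg}(i) and the choice of $k$, there are fewer than $\sqrt{N}$ of them. So at least $\mu N/2$ vertices remain.

Fix a remaining vertex $y$, and let $h_{1}\leq\cdots\leq h_{k}$ be the values $h(y,Q_{i})$. We claim that
\begin{equation}
h_{r}\leq2/3\quad\text{and}\quad(1-h_{1})\cdots(1-h_{r})\geq(1-p)^{r}.\label{prod}
\end{equation}
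This is clear if $h_{r}\leq p$, so let $h_{r}>p$.

If $k=3r$, then $(2r+1)h_{r}\leq3rp$, and so $h_{r}\leq2/3$. Also,
\[
\sum_{i<r}(h_{r}-h_{i})\geq\sum_{i\leq k}(h_{r}-h_{i})\geq3r(h_{r}-p).
\]
The derivative of $\ln(1-z)$ lies in $[-3,-1]$ for $0\leq z\leq2/3$. Hence
\[
\sum_{i\leq r}\ln(1-h_{i})\geq r\ln(1-h_{r})+3r(h_{r}-p)\geq r\ln(1-p).
\]

If $k<3r$, then $h_{1}+\cdots+h_{k-1}\leq kp-7/8\leq(k-r)/r+1/7$. The $k-r$ numbers $h_{r},\ldots,h_{k-1}$ are at least $h_{r}>1/r$. Therefore $h_{r}\leq1/r+1/7<2/3$ and $h_{1}+\cdots+h_{r-1}\leq1/7$. The product in (\ref{prod}) is then at least
\[
\tfrac{6}{7}(1-1/r-1/7)\geq\tfrac{1}{2}(1-1/r)\geq(1-1/r)^{r},
\]
and (\ref{prod}) is proved.

Assign to $y$ the ordered $r$-tuple of classes giving the values $h_{r},\ldots,h_{1}$. At least $(3r)^{-r}\mu N/2\geq\gamma n$ vertices receive the same tuple. Apply Lemma \ref{avg}(ii) to them, with $g_{i}=h_{r+1-i}/(1-\eta/8)$. As $h_{r}\leq2/3$, we have $1-g_{i}\geq(1-h_{r+1-i})(1-\eta/2)$. The sequences $s_{i}$ and $\ln(1-h_{r+1-i})$ are both nondecreasing, so Chebyshev's sum inequality and (\ref{prod}) give
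\[
\prod_{i}(1-g_{i})^{s_{i}}\geq(1-p)^{S}(1-\eta/2)^{S}\geq(1-1/r-\eta)^{S}.
\]
Thus $H$ contains $F$.
\end{proof}

\begin{lemma}
\label{part}If $H$ has no $K_{r+1}[L]$, then $V(H)$ splits into sets $X,V_{1},\ldots,V_{r}$, where $|X|\leq\ln N$ and
\begin{equation}
|V_{j}|\geq\frac{N}{2r},\qquad h(v,V_{j})\leq\frac{1}{8r^{2}}\quad\text{for all }i\neq j\text{ and }v\in V_{i}.\label{good}
\end{equation}
\end{lemma}

\begin{proof}
First we find $K_{k}[(4r)^{r-k}M]$ for $k=1,\ldots,r$ in turn; the case $k=1$ is trivial. Given its classes $Q_{1},\ldots,Q_{k}$, with $k<r$, the mean of $\sum_{i}h(y,Q_{i})$ is at most $(r-1)(1/r+\mu)\leq1-1/(2r)$. So this sum is at most $1-1/(4r)$ for at least $N/(4r)$ vertices, and Lemma \ref{avg}(i) gives the next graph.

Now let $Q_{1},\ldots,Q_{r}$ be the classes of a $K_{r}[M]$. As $\mu M\geq L$, Lemma \ref{avg}(i) shows that all but fewer than $\sqrt{N}$ vertices $y$ satisfy $h(y,Q_{i})>1-\mu$ for some $i$. Define the disjoint sets
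\[
U_{i}=\Big\{y:\ h(y,Q_{i})>1-\mu,\ \sum_{j\neq i}h(y,Q_{j})\leq1/3\Big\}.
\]
If $m$ of the nonexceptional vertices lie in no $U_{i}$, then
\[
(N-\sqrt{N})(1-\mu)+m/3\leq\sum_{y}\sum_{i}h(y,Q_{i})\leq(1+r\mu)N.
\]
So the sets $U_{i}$ cover all but at most $3(r+1)\mu N+4\sqrt{N}$ vertices.

We claim that fewer than $\sqrt{N}$ vertices of $U_{i}$ have at least $2\mu N$ neighbors in $U_{i}$. Otherwise some $\lceil M\rceil$ of them, forming a set $P$, have the same neighborhood $Q_{j}'$ in $Q_{j}$ for each $j\neq i$, and $|Q_{j}'|\geq2|Q_{j}|/3$. The sets $P$ and $Q_{j}'$ are the classes of a complete $r$-partite graph. At least $\mu N$ vertices of $U_{i}$ have at least $\mu|P|$ neighbors in $P$, and each of them has at least $|Q_{j}|/3$ neighbors in every $Q_{j}'$. Lemma \ref{avg}(i) now gives a $K_{r+1}[L]$, a contradiction.

Remove these vertices from $U_{i}$, and call the rest $W_{i}$. The sets $W_{i}$ cover at least $(1-(3r+4)\mu)N$ vertices. The minimum degree condition gives $|W_{i}|\leq(1/r+3\mu)N$ for all $i$, and hence
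\[
|W_{i}|\geq(1/r-(6r+1)\mu)N\geq N/(2r).
\]
Consequently, a vertex with fewer than $2\mu N$ neighbors in $W_{i}$ has at most $(6r+4)\mu N\leq N/(16r^{3})$ nonneighbors outside $W_{i}$.

Let $X$ be the set of vertices with at least $2\mu N$ neighbors in every $W_{i}$. Put each other vertex into a set $V_{i}$ such that it has fewer than $2\mu N$ neighbors in $W_{i}$, keeping $W_{i}\subset V_{i}$. Then (\ref{good}) holds, both for the sets $V_{i}$ and for the sets $W_{i}$.

It remains to show that $|X|<r\lceil M\rceil$. If not, after renumbering there is a set $P_{0}\subset X$ of size $\lceil M\rceil$ whose vertices have at least as many nonneighbors in $W_{1}$ as in any other $W_{j}$. For $j\geq2$, each of them has at most $(1/r+\mu)N/2\leq3|W_{j}|/5$ nonneighbors in $W_{j}$.

At least $\mu N$ vertices of $W_{1}$ have at least $\mu|P_{0}|$ neighbors in $P_{0}$. So we can shrink $P_{0}$ to a size at least $\mu M$ and add a class $P_{1}\subset W_{1}$ of size $\lceil M\rceil$. Suppose that $P_{0},\ldots,P_{j-1}$ have been found, where $2\leq j\leq r$. At least a fifth of the vertices $y\in W_{j}$ satisfy $h(y,P_{0})\leq3/4$. By (\ref{good}), for each $1\leq i<j$, the proportion of $y\in W_{j}$ with $h(y,P_{i})>3/4$ is at most $1/(6r^{2})$. So at least a tenth of $W_{j}$ is adjacent to at least a quarter of every class. We can thus add a class $P_{j}\subset W_{j}$ of size $\lceil M\rceil$, keeping at least a quarter of each old class. In the end all $r+1$ classes have size at least $4^{1-r}\mu M=L$, a contradiction.
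\end{proof}

\begin{lemma}
\label{local}Let $V_{1},\ldots,V_{r}$ be disjoint sets satisfying (\ref{good}), and let $0<\theta\leq1$. Suppose that $V_{1}$ contains a $K_{2}(\lfloor(1+\theta)s_{1}\rfloor,\lfloor(1+\theta)s_{2}\rfloor)$ whose vertices $v$ satisfy $h(v,V_{j})\leq\theta/(8r^{2})$ for all $j\geq2$. Then $H$ contains $F$.
\end{lemma}

\begin{proof}
Let $Q_{1},Q_{2}$ be the classes of this graph. Put $\theta_{1}=\theta_{2}=\theta$, and $\theta_{i}=1$ for $i\geq3$. For $j=2,\ldots,r$ in turn, suppose that we have classes $Q_{1},\ldots,Q_{j}$ in $V_{1}\cup\cdots\cup V_{j-1}$. The mean of $h(y,Q_{i})$ over $y\in V_{j}$ is at most $\theta_{i}/(8r^{2})$. So by Markov's inequality the set
\[
Y_{j}=\{y\in V_{j}:\ h(y,Q_{i})\leq\theta_{i}/(4r)\text{ for all }i\leq j\}
\]
contains at least half of $V_{j}$. If $j<r$, use Lemma \ref{avg}(i) to add a class $Q_{j+1}\subset Y_{j}$ of size $2s_{j+1}$. Each old class $Q_{i}$ loses a proportion at most $\theta_{i}/(4r)$ of its vertices.

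When $j=r$, we have $|Q_{i}|\geq(1-\theta_{i}/4)(1+\theta_{i})(s_{i}-1)$ for all $i$. Since $(1-\theta_{i}/4)^{2}(1+\theta_{i})\geq1$, it follows that $|Q_{i}|-s_{i}+1\geq\theta_{i}|Q_{i}|/4$. So Lemma \ref{avg}(ii) applies to $Y_{r}$ with $g_{i}=1/r$. As $|Y_{r}|\geq N/(4r)\geq\gamma n$, it gives $F$.
\end{proof}

The constant $\kappa_{r}$ comes from the following calculation.

\begin{lemma}
\label{kappa}(i) If $K$ is a complete $r$-partite graph of order $N$ with imbalance $x$, then $\dist(K,T_{r}(N))\leq\kappa_{r}N\|x\|+r\|x\|^{2}+4rN$.

(ii) If $\sqrt{r}\leq w\leq n/r$, then some complete $r$-partite graph $K$ of order $n$, with imbalance of norm at most $w$, satisfies $\dist(K,T_{r}(n))\geq\kappa_{r}nw-w^{2}/2-3n$.
\end{lemma}

\begin{proof}
(i) We may assume that $x\neq0$. Let $k$ of the $x_{i}$ be positive, with sum $P$. Then $\|x\|^{2}\geq P^{2}/k+P^{2}/(r-k)$, and so $2P\leq r\kappa_{r}\|x\|$. We can balance the parts by moving at most $P+r$ vertices. Every changed pair consists of a moved vertex and a vertex of its old or new part. So at most $(P+r)(2N/r+\|x\|+1)$ pairs change, which gives (i).

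(ii) Let $k=\lfloor r/2\rfloor$ and $P=r\kappa_{r}(w-\sqrt{r})/2$. The vector with $k$ entries $P/k$ and $r-k$ entries $-P/(r-k)$ has norm $w-\sqrt{r}$. Rounding the corresponding part sizes, with their sum preserved, gives a graph $K$ with imbalance of norm at most $w$. Put $u=\lceil n/r\rceil$. Any copy of $T_{r}(n)$ cuts a part of $K$ of size $v$, where $u\leq v\leq2u$, into pieces of size at most $u$. By convexity, it has at least $u(v-u)$ edges inside that part. So at least $(n/r)(P-r)$ edges must be added to $K$. By (\ref{id}), the number of deleted edges is smaller than the number of added edges by at most $w^{2}/2$. This gives (ii).
\end{proof}

The last lemma changes the sizes of the parts at little cost and without creating $F$. For a fixed $F$ one could join new vertices to the common neighbors of $|V(F)|$ old ones. Here that would lose too many edges, so each new vertex uses only three old ones.

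\begin{lemma}
\label{resize}Let $n$ be large in terms of $r$ and $\eta$. Let $G$ be an $F$-free graph of order $n$, partitioned into parts $V_{1},\ldots,V_{r}$ of size at least $n/(2r)$, with imbalance $x$ and $E$ irregular pairs. Let $y$ be the imbalance of another partition of an $n$-set, and let $d$ be an integer with
\[
\max\{n^{1/3},\|x\|+\|y\|\}\leq d\leq n/(2r).
\]
Then there is an $F$-free graph $G^{\ast}$ of order $n$, having a partition with imbalance $y$ and $O(E)$ irregular pairs, such that
\[
2e(G^{\ast})\geq2e(G)+\|x\|^{2}-\|y\|^{2}-O(dE/n).
\]
\end{lemma}

\begin{proof}
Delete a random $d$-set $D_{i}$ from each $V_{i}$, and put $d+y_{i}-x_{i}\leq2d$ new vertices in its place. Give each of them three \emph{parents}, chosen independently and uniformly from $D_{i}$. Regard a surviving old vertex as its own only parent. Join a new vertex $v$ to a vertex $v'$ of another part if all parents of $v$ are adjacent in $G$ to all parents of $v'$. Add no other edges, and call the result $G^{\ast}$.

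Each parent of a new vertex is uniformly distributed in its part. So the expected number of irregular pairs containing a new vertex is $O(dE/n+d^{2}E/n^{2})=O(dE/n)$. The expected number of deleted edges inside parts is also $O(dE/n)$. By Markov's inequality and (\ref{id}), with probability at least $1/2$ the graph $G^{\ast}$ has the required numbers of edges and irregular pairs.

Two further properties hold with probability $1-o(1)$.

First, for each $k\leq d/20$, any $k$ new vertices of one part have at least $k$ parents in total. Indeed, the probability that this fails in a given part is at most
\[
\sum_{1\leq k\leq d/20}\binom{2d}{k}\binom{d}{k}\left(\frac{k}{d}\right)^{3k}\leq\sum_{1\leq k\leq d/20}\left(\frac{2e^{2}k}{d}\right)^{k}=o(1).
\]

Second, if an $S$-set has fewer than $t$ common neighbors in $G$, then fewer than $d/25$ of them lie in any one $D_{i}$. Indeed, the expected number in $D_{i}$ is at most $2r\gamma d<d/100$. So Chernoff's bound gives failure probability $e^{-\Omega(d)}$, and there are only $e^{O(\ln^{2}n)}$ sets to consider.

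Fix an outcome with all these properties, and suppose that $G^{\ast}$ contains $F$. Let $T$ be the class of size $t$, and let $R$ be the union of the other classes. By the first property and Hall's theorem, the new vertices of $R$ can be replaced by distinct parents. This gives a copy of $K_{r}(s_{1},\ldots,s_{r})$ in $G$. Its common neighborhood $\Gamma$ in $G$ has fewer than $t$ vertices, and contains all parents of all vertices of $T$.

By the second property, $|\Gamma\cap D_{i}|+1\leq d/20$. So, by the first property, $T$ has at most $|\Gamma\cap D_{i}|$ new vertices in the $i$th part. The old vertices of $T$ lie in $\Gamma\setminus\bigcup_{i}D_{i}$. Hence $|T|\leq|\Gamma|<t$, a contradiction.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{th2}]
Let $G$ be $F$-free. If $C\delta\geq1/2$, then (b) is trivial, so assume that $\varepsilon<\delta<16\mu/17$. As long as some vertex has degree less than $1-1/r-\mu$ times the current order, delete it. Let $H$ be the final graph and $N$ its order. Then
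\begin{equation}
2e(H)\geq(1-1/r)N^{2}+\mu(n^{2}-N^{2})-\varepsilon n^{2}-n.\label{del}
\end{equation}
Since $2e(H)\leq N^{2}$, we get $N^{2}\geq\mu n^{2}/17-n$, and so $N\geq\mu n$. By Lemma \ref{boost}, $H$ has no $K_{r+1}[L]$. Take the sets $X,V_{1},\ldots,V_{r}$ from Lemma \ref{part}. By Lemma \ref{local} with $\theta=1$, no $V_{i}$ contains $K_{2}(2s_{1},2s_{2})$.

Consider the partition $V_{1}\cup X,V_{2},\ldots,V_{r}$ of $H$, and let $x,A,B$ be as in (\ref{id}). To bound $A$, put $\rho=\nu/(64r^{3})$, and call $v\in V_{i}$ a \emph{hub} if it has at least $\rho N$ neighbors in $V_{i}$. Every $2s_{1}$-subset of $V_{i}$ has fewer than $2s_{2}$ common neighbors in $V_{i}$. So the number of hubs in $V_{i}$ is at most
\[
2s_{2}\binom{N}{2s_{1}}\Big/\binom{\lceil\rho N\rceil}{2s_{1}}\leq2s_{2}(2/\rho)^{2s_{1}}=2s_{2}(128r^{3})^{2s_{1}}n^{2/5}.
\]
Hence at most $n^{1.41}$ edges meet $X$ or a hub.

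Call $v\in V_{i}$ \emph{loose} if it is not a hub and has at least $4\rho N$ nonneighbors in the other sets $V_{j}$. There are at most $B/(2\rho N)$ loose vertices. So at most $B/2$ edges inside the sets $V_{i}$ meet them.

Every remaining vertex $v\in V_{i}$ satisfies $h(v,V_{j})\leq8r\rho=\nu/(8r^{2})$ for $j\neq i$. By Lemma \ref{local} with $\theta=\nu$, the remaining edges inside the sets $V_{i}$ form a graph with no $K_{2}(\lfloor(1+\nu)s_{1}\rfloor,\lfloor(1+\nu)s_{2}\rfloor)$. Therefore
\[
A\leq Z+B/2+n^{1.41}.
\]
Combining this with (\ref{id}), (\ref{c4}) and (\ref{del}), we obtain
\[
\|x\|^{2}+B+\mu(n^{2}-N^{2})\leq\varepsilon n^{2}+2Z+2n^{1.41}+n\leq\delta n^{2}.
\]
In particular, $\|x\|\leq\sqrt{\delta}\,n$ and $A+B\leq2\delta n^{2}$. Also, the number of pairs containing a deleted vertex is at most $(n^{2}-N^{2})/2\leq16r^{4}\delta n^{2}/\eta$. This proves the first assertion of (b). Since $T_{r}(N)$ is an induced subgraph of $T_{r}(n)$, Lemma \ref{kappa}(i) gives
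\[
\dist(G,T_{r}(n))\leq\kappa_{r}\sqrt{\delta}\,n^{2}+(16r^{4}/\eta+2+r)\delta n^{2}+4rn\leq(\kappa_{r}\sqrt{\delta}+C\delta)n^{2},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Theorem \ref{th2} with $\eta=1/(2r)$ and all $s_{i}$ equal to $s=\lfloor c\ln n\rfloor$. Then $\gamma\geq r^{-17r}\geq c$ and $(1-3/(2r))^{rs}\geq16^{-s}\geq n^{-3c}$, so $t=\lceil cn^{1-3c}\rceil$ is admissible. By (\ref{zar}),
\[
\delta\leq\varepsilon+3s^{1/s}n^{-1/s}<\varepsilon+5e^{-1/c}<1.01r^{-24}.
\]
Finally, $\kappa_{r}+C\sqrt{\delta}\leq2^{-1/2}+35r^{-7}<1$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We start with a construction. By averaging, the largest part of any complete $r$-partite graph of order $n$ can carry a $K_{2}(s_{1},s_{2})$-free graph with $\lceil Z_{0}/(2r^{2})\rceil$ edges. The resulting graph is $F$-free: each of the other $r-1$ parts meets at most one class of $F$, so two classes would have to lie in the largest part. Starting from $T_{r}(n)$, we get
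\begin{equation}
D\geq\varepsilon n^{2}+Z_{0}/(2r^{2}).\label{Dlow}
\end{equation}
Starting instead from the graph of Lemma \ref{kappa}(ii), with
\[
w=\min\big\{\sqrt{\varepsilon n^{2}+Z_{0}/r^{2}},\ n/(4r)\big\},
\]
we get at least $(1-1/r-\varepsilon)n^{2}/2$ edges. Hence
\begin{equation}
\Delta\geq\kappa_{r}nw-w^{2}-4n=\Omega\big(n\sqrt{\varepsilon n^{2}+Z_{0}}\big).\label{Dellow}
\end{equation}

Next we prove that $D=O(\delta n^{2})$ and $\Delta=\kappa_{r}n\sqrt{D}+O(\delta n^{2})$. Both are trivial unless $\delta$ is below a small constant. In that case (\ref{c4}) shows that $n$ is large and $\delta n\geq n^{1/3}$.

Let $G$ be any $F$-free graph with $n$ vertices and at least $(1-1/r-\varepsilon)n^{2}/2$ edges. By Theorem \ref{th2}, it has a partition with $E=O(\delta n^{2})$ irregular pairs. By (\ref{id}), its imbalance satisfies $\|x\|^{2}=O(\delta n^{2})$. Taking $G$ extremal, which is allowed by (\ref{Dlow}), we also get $D=O(\delta n^{2})$ from (\ref{id}). Thus Lemma \ref{resize} applies, with $d=\lceil\|x\|+\|y\|+\delta n\rceil$, whenever $\|y\|=O(\sqrt{\delta}\,n)$.

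For the upper bound, let $y$ be the imbalance of $T_{r}(n)$. Since $e(G^{\ast})\leq\ex(n,F)$, we find that
\[
\|x\|^{2}\leq D+O\big(\delta n(\|x\|+\delta n)\big),
\]
and so $\|x\|\leq\sqrt{D}+O(\delta n)$. Lemma \ref{kappa}(i) now gives $\dist(G,T_{r}(n))\leq\kappa_{r}n\sqrt{D}+O(\delta n^{2})$.

For the lower bound, let $G$ be extremal, and let $C_{1}\geq1$ be a large constant. We may assume that $\sqrt{D}>2C_{1}\delta n$, for otherwise there is nothing to prove. Let $y$ be the imbalance given by Lemma \ref{kappa}(ii) for $w=\sqrt{D}-C_{1}\delta n$. Then $d=O(\sqrt{D})$, with a constant independent of $C_{1}$, and $\|y\|^{2}\leq w\sqrt{D}$. Hence
\[
2e(G^{\ast})\geq2\ex(n,F)-D+C_{1}\delta n\sqrt{D}-O(\delta n\sqrt{D})\geq(1-1/r-\varepsilon)n^{2},
\]
if $C_{1}$ is large enough. Since $G^{\ast}$ has $O(\delta n^{2})$ irregular pairs, Lemma \ref{kappa}(ii) gives $\Delta\geq\kappa_{r}n\sqrt{D}-O(\delta n^{2})$.

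Finally, (\ref{zar}) gives $\zeta^{2}\leq24Z_{0}/n^{2}$, and so $\delta n^{2}=O(n\sqrt{\varepsilon n^{2}+Z_{0}})$. By (\ref{Dlow}) and (\ref{Dellow}), the error term $O(\delta n^{2})$ is therefore both $O(n\sqrt{D})$ and $O(\Delta)$. This proves that $\Delta=\Theta(n\sqrt{D})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Take a random graph with edge probability $1-1/r+n^{-1/2}$. With probability $1-o(1)$ it has at least $(1-1/r)n^{2}/2$ edges. The number of common neighbors of a given $S$-set is binomial, with mean $(1+o(1))(1-1/r)^{S}n\geq\sqrt{n}$. By Chernoff's bound and a union bound over $e^{O(\ln^{2}n)}$ sets, with probability $1-o(1)$ no $S$-set has $2(1-1/r)^{S}n$ common neighbors. In the same way, each of the at most $r^{n}$ balanced partitions has more than $n^{2}/(5r)$ edges inside its parts.
\end{proof}

\subsubsection*{Concluding remarks}

Two points are not settled here.

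- Theorem \ref{th3} expresses $\Delta$ through $\ex(n,F)$. When all $s_{i}$ equal $s$, our bounds place $D/n^{2}$ only between constant multiples of $\varepsilon+n^{-2/s}$ and $\varepsilon+n^{-1/s}$. This is the gap in the Zarankiewicz problem. An improved lower bound on $Z_{0}$ or upper bound on $Z$ carries over at once.

- Suppose that $s_{2}\sim s_{1}>\ln n/(5\ln\ln n)$ and $\varepsilon=O(n^{-2/s_{1}})$. We know the order of $\Delta$, but we have not shown that the error term in Theorem \ref{th3} is always smaller than the main term.

For equal classes, possible exceptions of the second kind are rare. Let $m=\lfloor c\ln n\rfloor\geq2$, where $c\leq\gamma/2$. By (\ref{zar}), the nondecreasing function $\ln\ex(n,K_{2}(s,s))$ grows by only $O(1/c)$ over all $s\geq m$, while $\nu s\leq2me^{-1/(10c)}$ for $s\leq2m$. Hence $Z\leq2Z_{0}$ for all but a proportion $O(e^{-1/(10c)}/c)$ of the integers $s\in[m,2m]$. For these $s$ we have $\Delta=\kappa_{r}n\sqrt{D}+O(D)$.

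\end{document}
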